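\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\claw}{\stackrel{\mathrm{law}}{\longrightarrow}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\dS}{d_{\mathrm{S}}}

\begin{document}

\begin{center}
{\large\bf A short proof of the limit theorem for processes\\
pieced together from excursions}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
A short and self-contained proof is given of Yano's theorem that processes built
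from excursions converge in law, jointly with their local times and inverse local
times, when their excursion measures converge. Each process is written as a sum
of delayed excursions, and the problem is reduced to a fixed finite number of
summands. The original assumption that the limiting excursions return to the
origin continuously is shown to be unnecessary.
\end{abstract}

\section{Introduction}

In \cite{Y15}, Yano defined a convergence $\vn_n\to\vn_\infty$ of excursion
measures and studied the processes $X_n$ obtained from them by It\^o's
construction \cite{Ito}. His general limit theorem \cite[Theorem 2.5]{Y15} says
that, if the rates of stagnancy at the origin also converge and the limiting
excursions end without a jump, then
\begin{align}
\vn_n\to\vn_\infty \quad\Longrightarrow\quad
(X_n,L_n,\eta_n)\claw(X_\infty,L_\infty,\eta_\infty).
\label{eq:imply}
\end{align}
Here $L_n$ is the local time at the origin and $\eta_n$ is its inverse. The
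homogenization theorems of \cite{Y15} are applications of this result.

Our purpose is to give a simpler proof of \eqref{eq:imply}, which also allows
the excursions to end with a jump (Theorem \ref{glt}).

The difficulty lies in the convergence of $X_n$. In \cite[Section 5.3]{Y15} it
is obtained from time-changes which map a growing number of excursion intervals
exactly onto their limits. For this, the time-change of each excursion has to be
altered near the lifetime, and the resulting error has to be estimated. Two
diagonal extractions and a case analysis complete the argument, which is
supported by three lemmas on heights and almost uniform convergence.

We replace all of this by two observations. First, the process built from
excursions $p^{(l)}$ is the sum
\begin{align*}
X(t)=\sum_l p^{(l)}(t-\eta(l-)),
\end{align*}
in which at most one term is non-zero at any time. Deleting any number of terms
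of height at most $\eps$ therefore moves the path by at most $\eps$, and we need
only treat a finite set of terms which does not depend on $n$. Second, the
endpoints of the excursions do not have to be matched. Finitely many limiting
excursion intervals lie at positive distances from one another, so each can be
prolonged a little. On the prolonged interval we use the time-change of that
excursion as it is, and no new error arises.

We now indicate what is taken from earlier work. The coupling through a single
Poisson point process is due to Yano \cite{Y08,Y15}. The dominated convergence
argument for $\eta_n$, the sorting of excursions by height, and the linear
interpolation between the high ones are also in \cite{Y15}. Lambert--Simatos
\cite[Theorem 1]{LS} delete small excursions in order to identify the limit of a
sequence of regenerative processes; that theorem assumes tightness and an
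infinite limiting excursion measure. Our Lemma \ref{finite} is a variant of
their concatenation result \cite[Lemma 3.5]{LS}, whose proof also exploits the
gaps between excursions, and it is closely related to Whitt's theorem on the
continuity of addition \cite[Theorem 4.1]{W}. We claim no novelty for its
statement, and we prove it directly. The passage from $\eta_n$ to $L_n$ is the
classical argument for inverse functions; compare \cite[Section 7]{W}. None of
these results is invoked below. We use only the basic properties of Poisson
point processes and of the Skorokhod metric which are recalled in Section
\ref{sec:glt}.

Section \ref{sec:glt} describes the construction and states the theorem, and
Section \ref{sec:proof} contains the proofs. Conditions are labelled as in
\cite{Y15}. Results of \cite{LS,Y15} are numbered as in the arXiv versions.

\section{General limit theorem}\label{sec:glt}

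\subsection{Notations about paths}

Put $\Nbar=\bN\cup\{\infty\}$. Let $D=D_{\bR^d}$ be the space of c\`adl\`ag
paths $w:[0,\infty)\to\bR^d$ and let $o$ be the zero path. Throughout,
\emph{we set $w(t)=0$ for $t<0$}. The height and the lifetime of $w$ are
\begin{align*}
\|w\|=\sup_{t\ge0}|w(t)|,\qquad T_0(w)=\inf\{t>0:w(t)=0\}.
\end{align*}
The set $D^0$ of excursions consists of the paths $w$ which vanish on
$[T_0(w),\infty)$. It contains $o$.

A \emph{time-change} is an increasing homeomorphism of $[0,\infty)$. The
identity is denoted by $I$, and ``uc'' stands for ``uniformly on compact sets''.
Convergence $w_n\to w$ in the Skorokhod topology of $D$ means that
\begin{align*}
I_n\to I\ \text{uc}\quad\text{and}\quad w_n\circ I_n\to w\ \text{uc}
\end{align*}
for some time-changes $I_n$. (Replacing $I_n$ by its inverse gives the
formulation of \cite{Y15}.) This topology is Polish, and its Borel
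$\sigma$-field is generated by the coordinates; see
\cite[Sections 3.5 and 3.7]{EK}. It is induced by the metric $\dS$ of
\cite[Section 3.5]{EK}, which is an infimum over time-changes. Taking the
identity in that infimum gives, for every $T>0$,
\begin{align}
\dS(v,w)\le\int_0^\infty \e^{-u}\Big(1\wedge\sup_{t\le u}|v(t)-w(t)|\Big)\,
\mathrm{d}u \le \sup_{t<T}|v(t)-w(t)|+\e^{-T}.
\label{eq:metric}
\end{align}

\subsection{The process as a sum of excursions}

Let $(p^{(l)})_{l\in\cD(p)}$ be a Poisson point process whose characteristic
measure is a $\sigma$-finite measure $\nu$. Its domain $\cD(p)$ is a countable
subset of $(0,\infty)$, and the number of its visits to a set $A$ during
$(s,t]$ is Poisson distributed with mean $(t-s)\nu(A)$. Write
$\nu[f]=\int f\,\mathrm{d}\nu$. If $0\le f<\infty$ $\nu$-a.e., then
\begin{align}
\nu[1\wedge f]<\infty\quad\Longrightarrow\quad
\sum_{l\in\cD(p),\,l\le m}f(p^{(l)})<\infty\ \text{ for all $m\in\bN$, a.s.}
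\label{eq:poisson}
\end{align}
Indeed, the corresponding sum for $1\wedge f$ has mean $m\,\nu[1\wedge f]$.
Hence it is finite, and it differs from the sum for $f$ in finitely many terms.

Let $\vn$ be a $\sigma$-finite measure on $D$ and let $\varsigma\ge0$ be a
constant. The standing conditions on $(\vn,\varsigma)$ are:
\begin{description}
\item[(N0)] $\vn$-a.e.\ path $w$ belongs to $D^0$ and has $0<T_0(w)<\infty$;
\item[(N1)] $\vn[1\wedge T_0]<\infty$;
\item[(N2)] $\varsigma>0$ or $\vn(D)=\infty$;
\item[(N3)] $\vn\{w:\|w\|\ge r\}<\infty$ whenever $r>0$.
\end{description}
Take a Poisson point process $p$ with characteristic measure $\vn$ and put
$p^{(l)}=o$ for $l\notin\cD(p)$. As in \cite{Y15}, the result is called a
Poisson point process \emph{on $D$ outside $o$}. Define
\begin{gather}
\eta(l)=\varsigma l+\sum_{s\le l}T_0(p^{(s)}),\qquad
L(t)=\inf\{l\ge0:\eta(l)>t\},
\label{eq:eta}\\
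X(t)=\sum_{l>0}p^{(l)}(t-\eta(l-)).
\label{eq:X}
\end{gather}
The $l$th term of \eqref{eq:X} vanishes outside $[\eta(l-),\eta(l))$, and these
intervals are disjoint. Thus $X(t)=p^{(l)}(t-\eta(l-))$ on the $l$th interval
and $X(t)=0$ off their union, which is the definition used in \cite{Y15}.

For a finite set $F\subset(0,m]$, let $X^F$ be the sum \eqref{eq:X} restricted
to $l\in F$. At a time $t<\eta(m)$ all terms with $l>m$ vanish, and at most one
of the others is non-zero. Therefore
\begin{align}
\sup_{t<\eta(m)}|X(t)-X^F(t)|\le\sup_{l\le m,\ l\notin F}\|p^{(l)}\|.
\label{eq:trunc}
\end{align}

The following well-known proposition shows that $(X,L,\eta)$ is a random element
of $D\times D_{\bR}\times D_{\bR}$. Its law depends only on $(\vn,\varsigma)$.

\begin{Prop}\label{piece}
Under {\bf (N0)}--{\bf (N3)}, the following hold almost surely: $\eta$ is
finite, c\`adl\`ag, strictly increasing and unbounded; $L$ is finite and
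continuous; and $X$ is c\`adl\`ag.
\end{Prop}

For completeness, a proof is included in Section \ref{sec:piece}.

\subsection{General limit theorem}

\begin{Def}[{Yano \cite[Definition 2.3]{Y15}}]\label{def:conv}
For $\sigma$-finite measures $\vn_n$ on $D$, $n\in\Nbar$, the notation
$\vn_n\to\vn_\infty$ means that some Polish space $E$ carries a $\sigma$-finite
measure $\nu$ and measurable maps $\Phi_n:E\to D$, $n\in\Nbar$, with these
properties:
\begin{description}
\item[(G1)] each $\vn_n$ is the restriction of $\nu\circ\Phi_n^{-1}$ to
$D\setminus\{o\}$;
\item[(G2)] $\Phi_n\to\Phi_\infty$ in $D$, $\nu$-a.e.;
\item[(G3)] for every $\eps>0$, $\|\Phi_n\|\to\|\Phi_\infty\|$ uniformly outside
some set of $\nu$-measure less than $\eps$;
\item[(G4)] $T_0(\Phi_n)\to T_0(\Phi_\infty)$, $\nu$-a.e.;
\item[(G5)] $\nu[1\wedge\sup_{n\ge N}T_0(\Phi_n)]<\infty$ for some $N\in\bN$.
\end{description}
\end{Def}

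\begin{Thm}\label{glt}
For each $n\in\Nbar$, let $(\vn_n,\varsigma_n)$ satisfy
{\bf (N0)}--{\bf (N3)}, and let $(X_n,L_n,\eta_n)$ be the associated triple
\eqref{eq:eta}--\eqref{eq:X}. If $\vn_n\to\vn_\infty$ and
$\varsigma_n\to\varsigma_\infty$, then
\begin{align*}
(X_n,L_n,\eta_n)\claw(X_\infty,L_\infty,\eta_\infty)
\quad\text{on } D\times D_{\bR}\times D_{\bR}.
\end{align*}
\end{Thm}

This is \cite[Theorem 2.5]{Y15} without its hypothesis {\bf (A3)}, which
requires $w(T_0(w)-)=0$ for $\vn_\infty$-a.e.\ $w$. We prove it in Section
\ref{sec:main}.

\begin{Rem}
Without {\bf (A3)}, matching the endpoints of excursions may be impossible. Let
$d=1$ and
\begin{align*}
w_n=1_{[0,1)}+\tfrac1n 1_{[1,1+1/n)},\qquad w_\infty=1_{[0,1)}.
\end{align*}
Theorem \ref{glt} applies to the Dirac measures $\vn_n=\delta_{w_n}$ with
$\varsigma_n=1$, the space $E$ being a single point. However, any time-change
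$I_n$ which sends $T_0(w_\infty)$ to $T_0(w_n)$ satisfies
$|w_n(I_n(t))-w_\infty(t)|=1-1/n$ at $t=I_n^{-1}(1)<1$.
\end{Rem}

\section{Proof of the general limit theorem}\label{sec:proof}

\subsection{Piecing proposition}\label{sec:piece}

\begin{proof}[Proof of Proposition \ref{piece}]
By {\bf (N0)}, {\bf (N1)} and \eqref{eq:poisson}, $\eta$ is finite, and hence
c\`adl\`ag. If $\varsigma>0$, it is clearly strictly increasing and unbounded.
Otherwise $\vn(T_0>0)=\infty$, so $\eta$ jumps in every open interval with
rational endpoints. Moreover $\vn(T_0>r)>0$ for some $r>0$, so infinitely many
jumps exceed $r$. It follows in both cases that $L$ is finite. It is continuous,
since a jump of $L$ would give an interval on which $\eta$ is constant.

By {\bf (N3)}, the sets $F_m=\{l\le m:\|p^{(l)}\|\ge1/m\}$, $m\in\bN$, are
finite. By \eqref{eq:trunc}, the c\`adl\`ag paths $X^{F_m}$ converge uc to $X$.
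Hence $X$ is c\`adl\`ag.
\end{proof}

\subsection{A lemma on finite sums}

\begin{Lem}\label{finite}
Let $F$ be a finite set. For each $l\in F$, let $w_n^l,w^l\in D^0$ and
$a_n^l,a^l\ge0$ satisfy
\begin{align*}
w_n^l\to w^l\ \text{in $D$},\qquad T_0(w_n^l)\to T_0(w^l)<\infty,\qquad
a_n^l\to a^l.
\end{align*}
Suppose that the closed intervals $[a^l,a^l+T_0(w^l)]$, which may be single
points, are pairwise disjoint and do not contain $0$. Then
\begin{align*}
Y_n:=\sum_{l\in F}w_n^l(\,\cdot-a_n^l)\ \longrightarrow\
Y:=\sum_{l\in F}w^l(\,\cdot-a^l)\quad\text{in $D$}.
\end{align*}
\end{Lem}

\begin{proof}
Choose $b^l>T_0(w^l)$ such that the intervals $W^l=[a^l,a^l+b^l]$ are still
disjoint. Choose time-changes $I_n^l$ with $I_n^l\to I$ uc and
$w_n^l\circ I_n^l\to w^l$ uc. On $W=\{0\}\cup\bigcup_{l\in F}W^l$, define
\begin{align*}
I_n(0)=0,\qquad I_n(a^l+s)=a_n^l+I_n^l(s)\quad(0\le s\le b^l).
\end{align*}
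Extend $I_n$ continuously to $[0,\infty)$, linearly across each bounded gap of
$W$ and with slope one on the unbounded gap. Then $I_n-I\to0$ uniformly on $W$,
and hence on $[0,\infty)$. There are finitely many gaps and they do not depend
on $n$, so the slopes on them tend to one. Thus $I_n$ is a time-change for
large $n$.

For large $n$ we also have $I_n^l(b^l)>T_0(w_n^l)$ for all $l\in F$, because
$b^l>T_0(w^l)$. By monotonicity, $I_n(t)-a_n^l$ is then negative for $t$ to the
left of $W^l$, and exceeds $T_0(w_n^l)$ for $t$ to the right of $W^l$. So the
$l$th terms of $Y_n\circ I_n$ and of $Y$ both vanish outside $W^l$, and
\[
\|Y_n\circ I_n-Y\|\le\sum_{l\in F}\ \sup_{0\le s\le b^l}
\big|w_n^l(I_n^l(s))-w^l(s)\big|\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{General limit theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{glt}]
Take $E$, $\nu$ and $\Phi_n$ from Definition \ref{def:conv}, and a single
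Poisson point process $p$ on $E$ with characteristic measure $\nu$. For
$n\in\Nbar$, put $p_n^{(l)}=\Phi_n(p^{(l)})$ if $l\in\cD(p)$, and
$p_n^{(l)}=o$ otherwise. By {\bf (G1)}, $p_n$ is a Poisson point process on $D$
outside $o$ with characteristic measure $\vn_n$. We build $(X_n,L_n,\eta_n)$
from $p_n$ and show that each component converges almost surely, which suffices.

Almost surely $p$ avoids any given $\nu$-null set. Hence, by {\bf (N0)},
{\bf (G1)}, {\bf (G2)} and {\bf (G4)}, almost surely all the $p_n^{(l)}$ lie in
$D^0$ and
\begin{align}
p_n^{(l)}\to p_\infty^{(l)}\ \text{in $D$},\qquad
T_0(p_n^{(l)})\to T_0(p_\infty^{(l)})<\infty\qquad\text{for all $l$}.
\label{eq:each}
\end{align}
We discard the exceptional event, those of Proposition \ref{piece}, and the
countably many null events which arise below.

\medskip\noindent
{\bf Step 1: $\eta_n$ and $L_n$.}
By {\bf (G4)} and {\bf (N0)}, the function $\tau=\sup_{n\ge N}T_0(\Phi_n)$ of
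{\bf (G5)} is $\nu$-a.e.\ finite and at least $T_0(\Phi_\infty)$. By
\eqref{eq:poisson}, the numbers $\tau(p^{(l)})$, $l\in\cD(p)\cap(0,m]$, are
summable for each $m\in\bN$. Dominated convergence and \eqref{eq:each} give
\begin{align*}
\sup_{l\le m}|\eta_n(l)-\eta_\infty(l)|
\le m|\varsigma_n-\varsigma_\infty|
+\sum_{l\le m}\big|T_0(p_n^{(l)})-T_0(p_\infty^{(l)})\big|\longrightarrow0.
\end{align*}
Thus $\eta_n\to\eta_\infty$ uc. In particular, $\eta_n(l-)\to\eta_\infty(l-)$
for every $l>0$.

Fix $t\ge0$. Since $\eta_\infty$ is strictly increasing, we have
$\eta_\infty(l)<t$ for $0\le l<L_\infty(t)$, and $\eta_\infty(l)>t$ for
$l>L_\infty(t)$. For each such $l$ the same inequality holds for $\eta_n(l)$
when $n$ is large, so $L_n(t)\to L_\infty(t)$. The $L_n$ are monotone and
$L_\infty$ is continuous, so this convergence is uc.

\medskip\noindent
{\bf Step 2: $X_n$.}
By {\bf (G3)}, there is a set $A\subset E$ with $\nu(A)<1$ such that
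\begin{align*}
\eps_n:=\sup_{E\setminus A}\big|\|\Phi_n\|-\|\Phi_\infty\|\big|
\longrightarrow0.
\end{align*}
Put $\eps_\infty=0$. Fix $m\in\bN$ and let $F$ be the set of times $l\le m$ at
which $p$ visits $A\cup\{\|\Phi_\infty\|\ge1/m\}$. This subset of $E$ has finite
measure by {\bf (G1)} and {\bf (N3)}, so $F$ is finite. For all other $l\le m$
we have $\|p_n^{(l)}\|\le1/m+\eps_n$. Hence \eqref{eq:metric} and
\eqref{eq:trunc} yield
\begin{align}
\dS(X_n,X_n^F)\le\frac1m+\eps_n+\e^{-\eta_n(m)},\qquad n\in\Nbar.
\label{eq:error}
\end{align}

Since $\eta_\infty$ is strictly increasing and $F\subset(0,\infty)$, the closed
intervals $[\eta_\infty(l-),\eta_\infty(l)]$, $l\in F$, are pairwise disjoint
and do not contain $0$. By \eqref{eq:each} and Step 1, Lemma \ref{finite}
applies with $w_n^l=p_n^{(l)}$ and $a_n^l=\eta_n(l-)$. It gives
$\dS(X_n^F,X_\infty^F)\to0$. Together with \eqref{eq:error}, this shows that
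\begin{align*}
\limsup_{n\to\infty}\dS(X_n,X_\infty)\le\frac2m+2\e^{-\eta_\infty(m)}.
\end{align*}
The right-hand side tends to $0$ as $m\to\infty$. Therefore $X_n\to X_\infty$
in $D$.
\end{proof}

\begin{Rem}
The applications in \cite{Y15} use, in place of {\bf (G3)}, the condition
{\bf (G3)$'$} that $\nu\big(\bigcup_{n\in\bN}\{\|\Phi_n\|\ge r\}\big)<\infty$
for every $r>0$. The proof above covers this version too. In Step 2, let $F$ be
the finite set of times $l\le m$ at which $p$ visits
$\bigcup_{n\in\Nbar}\{\|\Phi_n\|\ge1/m\}$; then \eqref{eq:error} holds with
$\eps_n=0$.
\end{Rem}

\end{document}
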